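\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of uniqueness of compact ancient solutions]{A short proof of the uniqueness of compact ancient solutions to the higher dimensional Ricci flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a new proof of the theorem of Brendle, Daskalopoulos, Naff, and Sesum that, for $n\geq 4$, every ancient $\kappa$-solution on $S^n$ is either round or Perelman's solution. Rotational symmetry follows from a dimension count for two linear equations. Uniqueness follows from one gradient estimate and an $L^1$ contraction property. The proof uses neither the Bryant soliton, nor the Neck Improvement Theorem, nor precise asymptotics of the solution.
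\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A solution of the Ricci flow $\frac{\partial}{\partial t}g=-2\,\ric$ is ancient if it is defined on an interval of the form $(-\infty,T)$. Ancient solutions appear when a flow is blown up near a singularity, and those which appear in this way are $\kappa$-noncollapsed \cite{P1}. This paper concerns noncollapsed ancient solutions on $S^n$ for $n\geq4$. Under natural curvature conditions, they were classified by Brendle, Daskalopoulos, Naff, and Sesum \cite{BDNS}. Our purpose is to give a simpler proof of their theorem.

In dimension two, the compact ancient solutions were determined in \cite{DHS}, with no noncollapsing assumption. In dimension three, Brendle \cite{B20} showed that the cylinder and the Bryant soliton are the only simply connected noncompact $\kappa$-solutions. On $S^3$, the only ones are the round sphere and the Type II solution constructed by Perelman \cite{P2}. This was proved in \cite{BDS}, using the asymptotics from \cite{ABDS}. Bamler and Kleiner \cite{BK} found another proof of rotational symmetry in this dimension.

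In higher dimensions, the analogous singularity models arise from initial metrics with positive isotropic curvature \cite{Ham,CZ,B19,BT}. They belong to the following class. The curvature conditions are recalled in Section \ref{sec.prelim}.

\begin{definition}
Let $n\geq4$. By an ancient $\kappa$-solution we mean a complete, nonflat, ancient Ricci flow in dimension $n$ with bounded curvature, which is $\kappa$-noncollapsed on all scales, weakly PIC2, and uniformly PIC.
\end{definition}

As in \cite{BDNS}, the classification on $S^n$ has two parts.

\begin{theorem}\label{thm.symmetry}
Every ancient $\kappa$-solution on $S^n$ is rotationally symmetric.
\end{theorem}

\begin{theorem}\label{thm.uniqueness}
Any two rotationally symmetric ancient $\kappa$-solutions on $S^n$ which are not round agree up to a diffeomorphism, a translation in time, and a parabolic rescaling.
\end{theorem}

Perelman's solution is an ancient $\kappa$-solution on $S^n$ which is not round. The two theorems therefore give the main result of \cite{BDNS}.

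\begin{theorem}
Up to diffeomorphisms, translations in time, and parabolic rescalings, an ancient $\kappa$-solution on $S^n$ is either the family of shrinking round spheres or Perelman's solution.
\end{theorem}

The proof in \cite{BDNS} starts from the classification of noncompact solutions \cite{BN,LZ}, which shows that both ends look like the Bryant soliton. Symmetry is obtained by iterating the Neck Improvement Theorem, together with a separate argument on the caps. Uniqueness requires precise asymptotics in three regions, an almost concavity estimate, weighted energy estimates near the tips and on the cylindrical part, and an ODE for the neutral mode. We use none of these results. Our input from the theory of $\kappa$-solutions consists of the facts collected in Section \ref{sec.prelim}, and we never need to know what the ends look like.

To prove Theorem \ref{thm.symmetry}, we count ancient solutions of two linear equations. The heat equation for vector fields has at least $\binom n2+n+2$ independent solutions of slow growth, and the parabolic Lichnerowicz equation has at most $n+4$. The map $V\mapsto\mathcal L_Vg$ sends the first space into the second, and it misses the two solutions which come from time translation and scaling. Its kernel therefore has dimension at least $\binom n2$. Both counts can be done on the asymptotic cylinder, because an $L^p$ norm weighted by the reduced distance cannot concentrate elsewhere.

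To prove Theorem \ref{thm.uniqueness}, we write the metric as $dz^2+F^2g_{S^{n-1}}$. Regarded as a function of the radius, $1/|F_z|$ satisfies an equation in divergence form which contracts $L^1$ distances. Together with an explicit gradient estimate, this bounds the difference of two solutions, all the way to the poles, by their difference near the equator. A blow-up argument then reduces the theorem to the Liouville theorem for the heat equation on $\R$.

Several ideas are taken from earlier work. The use of the vector heat equation and the Lichnerowicz equation to produce Killing fields is due to Brendle \cite{B13,B20}, and the modes of the latter equation on the cylinder were computed in \cite{BN}. Dimension bounds for ancient caloric functions appear in \cite{LinZ,CM}; the paper \cite{CM} obtains sharp bounds from a cylindrical blow-down. Barriers for $F_z^2$ as a function of the radius were used in \cite{B20,ABDS}, where they are built from the Bryant soliton. Matching three parameters at one time comes from \cite{ADS,BDS}. The $L^1$ argument is classical for nonlinear diffusion equations \cite{Vaz}, and our blow-up arguments are in the spirit of \cite{Simon}.

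For mean curvature flow, the counterpart of Theorem \ref{thm.uniqueness} was proved in \cite{ADS}. Bamler and Lai \cite{BL1} have since classified all ancient cylindrical mean curvature flows, also by controlling the difference of two flows through its behavior in the cylindrical region. Their work on Ricci flow \cite{BL2} gives asymptotics to all orders, but does not address uniqueness in the compact case. Hebbar \cite{Heb} has applied the theorem of \cite{BDNS} to solutions with nonnegative curvature operator and asymptotic soliton $S^{n-1}\times\R$.

\smallskip

Section \ref{sec.prelim} lists the known results that we use, and Section \ref{sec.symmetry} proves Theorem \ref{thm.symmetry}. Section \ref{sec.apriori} contains the estimates for a single rotationally symmetric solution. In Section \ref{sec.overview}, we deduce Theorem \ref{thm.uniqueness} from two estimates for the difference of two solutions, which are proved in Sections \ref{sec.outer} and \ref{sec.inner}. The modes on the cylinder are listed in Appendix \ref{sec.modes}.

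\section{Preliminary results on compact ancient $\kappa$-solutions}\label{sec.prelim}

\begin{definition}
A Ricci flow is uniformly PIC if there is a constant $\alpha>0$ such that
\[R_{1313}+R_{1414}+R_{2323}+R_{2424}-2R_{1234}\geq\alpha\,|\Rm|\]
for all orthonormal four-frames at all points in space-time. It is weakly PIC2 if
\[R_{1313}+\lambda^2R_{1414}+\mu^2R_{2323}+\lambda^2\mu^2R_{2424}-2\lambda\mu R_{1234}\geq0\]
for all such frames and all $\lambda,\mu\in[0,1]$.
\end{definition}

From now on, $(M,g(t))$ is an ancient $\kappa$-solution on $M=S^n$ which is not round. We translate time so that it is smooth for $t\leq0$, and we put $m:=n-2\geq2$.

The sectional curvature is nonnegative and $R>0$. The trace Harnack inequality holds by \cite{B09}, so $\partial_tR\geq0$. Perelman's long-range curvature estimate states that $R(x',t)/R(x,t)$ is bounded in terms of $R(x,t)\,d_t(x,x')^2$. It is proved in \cite[Theorem 6.13]{B19} for $n\geq5$, and in \cite[Proposition 3.6]{CZ} for $n=4$ (see \cite[Proposition A.2]{BN}). With Shi's estimates, it gives
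\begin{equation}\label{eq.derivative}
|\nabla\Rm|\leq C\,R^{3/2}.
\end{equation}

Let $\ell(x,t)$ be the reduced distance from some point at time $0$. The following results go back to \cite[Sections 7 and 11.2]{P1}; complete proofs are in \cite{KL,MT,Ye}. The curvature assumption enters those proofs only through nonnegative sectional curvature and the trace Harnack inequality.

\begin{proposition}[Perelman]\label{prop.perelman}
The function $\ell$ is nonnegative and locally Lipschitz, and $\min\ell(\cdot,t)\leq\frac n2$. Moreover,
\begin{gather}
-2\,\partial_t\ell=R-\frac{\ell}{|t|}-|\nabla\ell|^2\quad\text{almost everywhere},\label{eq.HJ}\\
|t|\,R\leq C\ell,\qquad \ell(x,t)\geq\frac{d_t(x,x')^2}{C|t|}-\ell(x',t)-1.\label{eq.growth}
\end{gather}
If $t_j\to-\infty$ and $x_j$ minimizes $\ell(\cdot,t_j)$, then a subsequence of the pointed flows $(M,|t_j|^{-1}g(|t_j|t),x_j)$ converges smoothly for $t\in(-\infty,0)$ to a nonflat gradient shrinking soliton. The functions $\ell(\cdot,|t_j|t)$ converge locally uniformly to its potential.
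\end{proposition}

The next statement is standard; compare \cite[Section 2]{BDNS}.

\begin{proposition}\label{prop.cylinder}
Every such limit is the cylinder $S^{n-1}\times\R$ with the metric $dz^2+2m|t|\,g_{S^{n-1}}$ and the potential $\frac{z^2}{4|t|}+\mathrm{const}$.
\end{proposition}

\begin{proof}
A nonflat gradient shrinking soliton which is uniformly PIC and weakly PIC2 is a quotient of the round $S^n$ or of $S^{n-1}\times\R$ \cite[Theorem A.1]{BN}. Suppose that the limit is compact. Then it is diffeomorphic to $M$, so it is a round sphere. The ray of constant curvature tensors has arbitrarily small conical neighborhoods which are preserved by the flow \cite{Hui,BW}. Hence $g(t)$ is round, contrary to our assumption.

Thus the limit is $(S^{n-1}\times\R)/\Gamma$, where $\Gamma$ preserves a slice. No element of $\Gamma$ reverses the $\R$-factor, since $S^n$ contains no closed one-sided hypersurface. By \cite[Theorem A.1]{B18}, the cross-section $S^{n-1}/\Gamma$ of a sufficiently fine quotient neck in a compact manifold with positive isotropic curvature is incompressible. Since $M$ is simply connected, $\Gamma$ is trivial.
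\end{proof}

\section{Rotational symmetry by counting dimensions}\label{sec.symmetry}

In this section, a \emph{solution} is either a one-form $h$ with $\partial_th=\Delta h-\ric(h)$, or a symmetric two-tensor $h$ with $\partial_th=\Delta_Lh$, where $\Delta_L$ is the Lichnerowicz Laplacian. A one-form is a solution exactly when its dual vector field satisfies $\partial_tV=\Delta V+\ric(V)$. In that case $\mathcal L_Vg$ is a solution as well \cite[Section 2.2]{BN}. So are $\ric$ and $g+2t\,\ric$.

\begin{lemma}\label{lem.bochner}
There is a constant $c\in(0,1)$ such that every solution satisfies
\[(\partial_t-\Delta)|h|^2\leq-2\,|\nabla h|^2+2(1-c)\,R\,|h|^2.\]
\end{lemma}

\begin{proof}
For one-forms, $(\partial_t-\Delta)|h|^2=-2|\nabla h|^2$. For two-tensors, choose an orthonormal eigenbasis of $h$ with eigenvalues $|h_1|\geq\dots\geq|h_n|$, and put $K_{ik}=R_{ikik}\geq0$. Then $(\partial_t-\Delta)|h|^2=-2|\nabla h|^2+4\sum_{i\neq k}K_{ik}h_ih_k$, and
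\[R\,|h|^2-2\sum_{i\neq k}K_{ik}h_ih_k=\sum_{i\neq k}K_{ik}\Big((h_i-h_k)^2+\sum_{j\neq i,k}h_j^2\Big).\]
If $i\in\{1,2\}$ and $k\in\{3,4\}$, the bracket is at least $\frac12h_1^2\geq\frac1{2n}|h|^2$. Applying the uniform PIC condition to the frames $(e_1,e_2,e_3,\pm e_4)$ gives $K_{13}+K_{14}+K_{23}+K_{24}\geq\alpha|\Rm|$. The assertion follows.
\end{proof}

Fix $p\in(1,2)$ with $p(1-c)\leq1-\frac c2$, and put $a:=\min\{c,\frac{p-1}p\}$. We define
\[\|h\|_t:=\bigg(|t|^{-\frac n2}\int|h|^p\,e^{-a\ell}\,d\mathrm{vol}_{g(t)}\bigg)^{\frac1p}.\]
On the cylinder we use the same norm, with the potential in place of $\ell$. A parabolic rescaling only multiplies this norm by a constant.

\begin{lemma}\label{lem.energy}
There are positive constants $c_1,C_1$ such that every solution satisfies
\[|t|\,\frac d{dt}\|h\|_t^p+c_1|t|^{\frac p2}\,\|\nabla h\|_t^p\leq|t|^{-\frac n2}\int\Big(C_1-\frac a2\,\ell\Big)\,|h|^p\,e^{-a\ell}\]
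for almost every $t$. In particular,
\begin{equation}\label{eq.forward}
\|h\|_t\leq(s/t)^{C}\,\|h\|_s\quad\text{for }s\leq t,\qquad\int_{2t}^t\|\nabla h\|_s^p\,ds\leq C\,|t|^{1-\frac p2}\,\|h\|_{2t}^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $f=(|h|^2+\varepsilon)^{1/2}$. Since $|\nabla f|\leq|\nabla h|$, Lemma \ref{lem.bochner} gives
\[(\partial_t-\Delta)f^p\leq-p(p-1)f^{p-2}|\nabla h|^2+\Big(1-\frac c2\Big)Rf^p.\]
We use $\partial_t\,d\mathrm{vol}=-R\,d\mathrm{vol}$ and \eqref{eq.HJ}, and integrate by parts once:
\begin{align*}
\frac d{dt}\int f^pe^{-a\ell}
&\leq\int\Big(-p(p-1)f^{p-2}|\nabla h|^2+ap\,f^{p-1}|\nabla h|\,|\nabla\ell|\Big)e^{-a\ell}\\
&\quad+\int\Big(\frac{a-c}2\,R-\frac a2\,|\nabla\ell|^2-\frac{a\ell}{2|t|}\Big)f^p\,e^{-a\ell}\\
&\leq-\int\Big(\frac{p(p-1)}2\,f^{p-2}|\nabla h|^2+\frac{a\ell}{2|t|}\,f^p\Big)e^{-a\ell}.
\end{align*}
The last step uses Young's inequality and the choice of $a$. To conclude, observe that $|t|^{p/2}|\nabla h|^p\leq|t|\,f^{p-2}|\nabla h|^2+f^p$, and let $\varepsilon\to0$.
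\end{proof}

\begin{lemma}\label{lem.compactness}
Consider rescaled flows which converge to the cylinder as in Proposition \ref{prop.cylinder}. Let $h_j$ be solutions on these flows, defined on intervals which exhaust $\mathcal I\subset(-\infty,0)$. Suppose that $\|h_j\|_t$ is bounded on compact subsets of $\mathcal I$. Then, away from the left endpoint of $\mathcal I$, a subsequence converges locally smoothly to a solution $h$ on the cylinder, and $\|h\|_t\leq\liminf\|h_j\|_t$. If $h=0$, then $\|h_j\|_t\to0$ locally uniformly away from the left endpoint.
\end{lemma}

\begin{proof}
The first assertion follows from interior estimates and Fatou's lemma. Suppose that $h=0$. Given $A>0$, define $\Lambda$ by $\frac a2\Lambda=A+C_1$. Lemma \ref{lem.energy} implies
\[|t|\,\frac d{dt}\|h_j\|_t^p\leq-A\,\|h_j\|_t^p+\frac a2\,\Lambda\,|t|^{-\frac n2}\int_{\{\ell\leq\Lambda\}}|h_j|^p.\]
By \eqref{eq.growth}, the sets $\{\ell\leq\Lambda\}$ stay at bounded distance from the base points, so the last term tends to $0$. Hence $\|h_j\|_t^p\leq(t/s)^A\|h_j\|_s^p+o(1)$ for $s<t$ away from the left endpoint. Since $A$ is arbitrary, the assertion follows.
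\end{proof}

The following lemma is proved in Appendix \ref{sec.modes} by separation of variables.

\begin{lemma}\label{lem.modes}
For each of the two equations, there are solutions $\phi_1,\phi_2,\dots$ on the cylinder, called modes, and real numbers $\lambda_1\leq\lambda_2\leq\dots\to\infty$, called their rates, with the following properties.
\begin{itemize}
\item[(i)] The modes are polynomial in $z$. At each time they are orthogonal with respect to the weight $e^{-z^2/4|t|}$.
\item[(ii)] If $\|h\|_t$ is locally bounded for a solution $h$ on the cylinder, then
\[c_i(h):=|t|^{-2\lambda_i-\frac n2}\int\langle h,\phi_i\rangle\,e^{-z^2/4|t|}\]
is independent of $t$, and $|c_i(h)|\leq C_i\,|t|^{-\lambda_i}\|h\|_t$. If all $c_i(h)$ vanish, then $h=0$.
\item[(iii)] For one-forms, exactly $\binom n2+n+2$ modes have rate at most $\frac12$. For two-tensors, exactly $n+4$ modes have rate at most $0$.
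\end{itemize}
\end{lemma}

\begin{proposition}\label{prop.count}
Consider one of the two equations. Suppose that $\gamma$ is not a rate, and that $N$ modes have rate less than $\gamma$. Then the ancient solutions on $M$ with $\|h\|_t=o(|t|^\gamma)$ as $t\to-\infty$ form a space of dimension at most $N$. Those with $\|h\|_t=O(|t|^\gamma)$ form a space of dimension at least $N$.
\end{proposition}

\begin{proof}
Let $h$ be a solution on the cylinder with $\|h\|_t\leq|t|^\gamma$. Lemma \ref{lem.modes}(ii) has two consequences.
\begin{itemize}
\item[(A)] If $h$ exists for $t\to-\infty$, then it is a linear combination of $\phi_1,\dots,\phi_N$.
\item[(B)] If $h$ exists for $t\to0$, then $c_1(h)=\dots=c_N(h)=0$.
\end{itemize}
Fix a sequence $s_j\to-\infty$ along which the rescaled flows converge to the cylinder, and a cutoff function $\zeta(z)\geq0$ with $\zeta(0)=1$. The matrix $(\int\zeta\,\langle\phi_k,\phi_l\rangle)_{k,l\leq N}$ at time $-1$ is positive definite, with or without the Gaussian weight. We transplant the tensors $\zeta\phi_1,\dots,\zeta\phi_N$ at time $-1$ to $M$ by the $j$-th Cheeger--Gromov embedding. Let $E_j$ be their span. Let $\Pi_j(h)\in\R^N$ be the list of their $L^2$ inner products with $h(s_j)$, computed in the metric $|s_j|^{-1}g(s_j)$.

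We claim that, for some $i$ and some $C$, the estimate
\begin{equation}\label{eq.apriori}
\sup_{t\leq s_i}|t|^{-\gamma}\|h\|_t\leq C\,|\Pi_i(h)|
\end{equation}
holds for all solutions of the following two kinds:
\begin{itemize}
\item[(a)] ancient solutions with $\|h\|_t=o(|t|^\gamma)$;
\item[(b)] solutions on $[s_j,s_i]$ with $h(s_j)\in E_j$, where $j$ is sufficiently large.
\end{itemize}
Suppose not. For each $i$, we can then find a nonzero solution $h_i$ of kind (a), or of kind (b) with $s_j/s_i\geq i$, with the following property: after rescaling $s_i$ to $-1$, we have $|\Pi_i(h_i)|\leq\frac1i\sup|t|^{-\gamma}\|h_i\|_t$. The supremum is attained at some time $t_i\leq s_i$. After passing to a subsequence, one of three cases occurs. In each case we rescale the flow, normalize $h_i$ so that the supremum equals $1$, and take a limit $h$ by Lemma \ref{lem.compactness}.

\emph{Case 1: $t_i/s_i$ is bounded.} We rescale $s_i$ to $-1$. The limit is defined on $(-\infty,-1]$, and at time $-1$ it is orthogonal to $\zeta\phi_1,\dots,\zeta\phi_N$. By (A), $h=0$. This contradicts the last assertion of Lemma \ref{lem.compactness}.

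\emph{Case 2: $t_i/s_i\to\infty$, and either $h_i$ is ancient or $s_j/t_i\to\infty$.} We rescale $t_i$ to $-1$. The limit is defined on $(-\infty,0)$, so $h=0$ by (A) and (B). This is again a contradiction.

\emph{Case 3: $t_i/s_i\to\infty$, $h_i$ is of kind (b), and $s_j/t_i$ is bounded.} We rescale $s_j$ to $-1$. The initial data subconverge to a linear combination of $\zeta\phi_1,\dots,\zeta\phi_N$, and the solutions converge locally smoothly on $[-1,0)$, including the initial time. By (B), this linear combination is zero. Hence $\|h_i\|_{-1}\to0$. By \eqref{eq.forward}, this contradicts the normalization.

This proves the claim. It shows that $\Pi_i$ is injective on solutions of kind (a), which is the upper bound. For each large $j$, it also shows that $\Pi_i$ maps the $N$-dimensional space of solutions of kind (b) isomorphically onto $\R^N$. Given $b\in\R^N$, take the solution with $\Pi_i(h)=b$ and let $j\to\infty$. By \eqref{eq.apriori}, a subsequence converges to an ancient solution with $\|h\|_t=O(|t|^\gamma)$ and $\Pi_i(h)=b$. This is the lower bound.
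\end{proof}

\begin{proposition}\label{prop.killing}
There are $\binom n2$ linearly independent vector fields on $M$ which are Killing fields of $g(t)$ for all $t$.
\end{proposition}

\begin{proof}
Choose $\delta>0$ so small that there is no rate in $(\frac12,\frac12+\delta]$ for one-forms, and none in $(0,2\delta]$ for two-tensors. Let $\mathcal V$ be the space of ancient solutions of $\partial_tV=\Delta V+\ric(V)$ with $\|V\|_t=O(|t|^{\frac12+\delta})$. Let $\mathcal H$ be the space of ancient solutions of $\partial_th=\Delta_Lh$ with $\|h\|_t=o(|t|^{2\delta})$. By Lemma \ref{lem.modes}(iii) and Proposition \ref{prop.count},
\[\dim\mathcal V\geq\binom n2+n+2,\qquad\dim\mathcal H\leq n+4.\]
Let $V\in\mathcal V$. By the second estimate in \eqref{eq.forward}, $\|\mathcal L_Vg\|_s\leq C|t|^\delta$ for some $s\in[2t,t]$. The first estimate then gives $\|\mathcal L_Vg\|_t\leq C|t|^\delta$, so $\mathcal L_Vg\in\mathcal H$. By \eqref{eq.growth} and volume comparison, $\|g\|_t+|t|\,\|\ric\|_t\leq C$. We therefore have a linear map
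\[\mathcal V\oplus\R^2\to\mathcal H,\qquad(V,b_1,b_2)\mapsto\mathcal L_Vg+b_1\,\ric+b_2\,(g+2t\,\ric),\]
whose kernel has dimension at least $\binom n2$.

Let $(V,b_1,b_2)$ lie in the kernel. If $(b_1,b_2)\neq0$, then $\partial_tg=\frac2{b_1+2b_2t}(\mathcal L_Vg+b_2g)$ for $-t$ large. These metrics $g(t)$ then differ only by diffeomorphisms and scalings, which contradicts Proposition \ref{prop.cylinder}. Hence $\mathcal L_Vg=0$ for all $t$. Killing fields satisfy $\Delta V+\ric(V)=0$, so $V$ is independent of $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.symmetry}]
We may assume that the solution is not round. Let $G$ be the identity component of the group of common isometries of the metrics $g(t)$. It is compact, and $\dim G\geq\binom n2$.

The action is not transitive. Otherwise, by Proposition \ref{prop.cylinder}, every point would be the center of a very fine neck at some time. The central sphere of such a neck separates $M$. Hence its center cannot be an endpoint of a diameter, because there would be more distant points beyond it.

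A principal orbit therefore has dimension $d\leq n-1$. Since $G$ acts effectively on it, $\dim G\leq\binom{d+1}2$. Consequently $d=n-1$, $\dim G=\binom n2$, and the principal isotropy algebra acts on the tangent space of the orbit as $\mathfrak{so}(n-1)$. This representation is irreducible, so the isotropy algebra is a maximal subalgebra. Since $M$ is simply connected, $M/G$ is an interval, and its endpoints are orbits of dimension less than $n-1$ \cite[Chapter IV]{Bredon}. By maximality, they are fixed points. The isotropy representation at a fixed point identifies $G$ with $SO(n)$, and the principal orbits are the distance spheres around that point. Thus $g(t)$ is rotationally symmetric.
\end{proof}

\section{A priori estimates in the rotationally symmetric case}\label{sec.apriori}

We now write $g(t)=dz^2+F(z,t)^2g_{S^{n-1}}$, where $z$ is the signed distance from a fixed orbit. The sectional curvatures are $-F_{zz}/F$ and $(1-F_z^2)/F^2$, so $F$ is concave and $|F_z|\leq1$. Let $D_t$ denote the time derivative at a fixed point of $M$. The Ricci flow equation reads
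\begin{equation}\label{eq.F}
D_tF=F_{zz}-\frac{m(1-F_z^2)}F,\qquad D_tz=(m+1)\int_0^z\frac{F_{zz}}F\,dz',
\end{equation}
and it implies
\begin{equation}\label{eq.Fz}
D_tF_z=F_{zzz}+(m-1)\frac{F_zF_{zz}}F+\frac{mF_z(1-F_z^2)}{F^2}.
\end{equation}
When we differentiate once more, the only term without a factor $F_{zz}$, $F_{zzz}$, or $F_{zzzz}$ is $-2mF_z^2(1-F_z^2)F^{-3}\leq0$. By the strong maximum principle, $F_{zz}<0$ away from the poles. Hence $F(\cdot,t)$ attains its maximum $\rho(t)$ on a single orbit, the \emph{equator}, which depends smoothly on $t$. We put
\[H:=\tfrac12F^2,\qquad q:=\tfrac12\rho^2-H,\qquad k(t):=-FF_{zz}\big|_{\text{equator}}>0.\]
Note that $k$ is scale invariant. By \eqref{eq.F},
\begin{equation}\label{eq.rho}
\rho\rho'=-m-k,\qquad-D_tq=k+FF_{zz}+mF_z^2.
\end{equation}
Let $\sigma:=F_z/F=H_z/(2H)$. Since $F_{zz}/F=\sigma_z+\sigma^2$, the function $H(z,t)$ satisfies
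\begin{equation}\label{eq.H}
H_t=H_{zz}-m+BH_z,\qquad B:=-2\sigma+(m+1)\Big(\sigma(0,t)-\int_0^z\sigma^2\,dz'\Big).
\end{equation}
On either side of the equator, we may regard $v:=|F_z|$ as a function of $t$ and $r=F\in[0,\rho(t)]$. By \eqref{eq.F} and \eqref{eq.Fz},
\begin{equation}\label{eq.v}
v_t=v^2v_{rr}+\frac{m-v^2}r\,v_r+\frac{mv(1-v^2)}{r^2}.
\end{equation}

\begin{lemma}\label{lem.k}
As $t\to-\infty$, we have $k(t)\to0$ and $\rho(t)^2/(2m|t|)\to1$.
\end{lemma}

\begin{proof}
Suppose that $k(t_j)\geq\varepsilon$, where $t_j\to-\infty$. At the equator, $R=(n-1)(m+2k)\rho^{-2}$, so the radial curvature $k\rho^{-2}$ is at least $c(\varepsilon)R$. By \eqref{eq.derivative}, the radial curvature is at least $c(\varepsilon)R$ within distance $c(\varepsilon)R^{-1/2}\leq\frac\rho2$ of the equator. Moreover, $F\geq\frac\rho2$ within distance $\frac\rho2$. Integrating and using concavity, we obtain $|F_z|\geq c(\varepsilon)$ at all points at distance at least $\frac\rho2$ from the equator. Hence $(M,g(t_j))$ has diameter at most $C(\varepsilon)\rho$ and volume at least $c\rho^n$. By volume comparison, the limit in Proposition \ref{prop.cylinder} has Euclidean volume growth, which is false. The second assertion follows from \eqref{eq.rho}.
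\end{proof}

We call $t_0$ a \emph{record time} if $k(t)/|t|\leq k(t_0)/|t_0|$ and $\rho(t)^2\leq3m|t|$ for all $t\leq t_0$. By Lemma \ref{lem.k}, there are arbitrarily negative record times. In the rest of the paper, $\beta:=\frac1{16}$.

\begin{proposition}\label{prop.gradient}
Let $t_0$ be a record time, and let $\mu(t):=k(t_0)\,t^2/|t_0|$. Then
\[F^4F_z^2\leq C(n)\,\mu^\beta\,(q+\mu)^{2-\beta}\qquad\text{for all }t\leq t_0.\]
\end{proposition}

\begin{proof}
We work on one side of the equator, in the variables $(r,t)$. By \eqref{eq.v}, the function $u:=v^2\leq1$ satisfies
\[u_t=uu_{rr}-\frac12u_r^2+\frac{m-u}r\,u_r+\frac{2mu(1-u)}{r^2}.\]
For $\psi:=\log\frac u{9/8-u}\leq\log8$, this implies
\begin{equation}\label{eq.psi}
\psi_t\leq u\psi_{rr}+\Big(\frac u2-\frac{4u^2}3\Big)\psi_r^2+\frac{m-u}r\,\psi_r+\frac{2m}{r^2}.
\end{equation}
We claim that, for a large constant $A=A(n)$,
\[\psi<\bar\psi:=\log\big(A\,\mu^\beta(q+\mu)^{2-\beta}\,r^{-4}\big),\qquad q=\tfrac12(\rho^2-r^2).\]
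This holds near $r=0$, where $\bar\psi\to\infty$, and near $r=\rho$, where $\psi\to-\infty$. It also holds for $-t$ large, since $\bar\psi\geq\log(A\mu^2\rho^{-4})\to\infty$. If the claim fails, there is thus a first point of contact, and it lies in the interior.

Let $Y:=(2-\beta)r^2/(q+\mu)$. Then
\[r\bar\psi_r=-(4+Y),\qquad r^2\bar\psi_{rr}=4-Y-\frac{Y^2}{2-\beta}.\]
We have $\frac1{2-\beta}-\frac12\geq\frac1{64}$. Writing $S:=u(4+Y)$, we deduce from \eqref{eq.psi} that, at the point of contact,
\[r^2\psi_t\leq4S-\frac43S^2-\frac{uY^2}{64}-mY-2m\leq3-\frac{uY^2}{64}-mY-2m.\]
On the other hand, \eqref{eq.rho} and the inequalities $k\leq\mu/|t|$ and $r^2\leq3m|t|$ give
\[r^2\bar\psi_t=-\frac{2\beta r^2}{|t|}-Y\Big(m+k+\frac{2\mu}{|t|}\Big)\geq-\frac{3m}8-mY-\frac{3\mu Y}{|t|}.\]
Since $\psi_t\geq\bar\psi_t$ and $\frac{13m}8-3\geq\frac14$, we conclude that
\[\frac{3\mu Y}{|t|}\geq\frac14+\frac{uY^2}{64}\geq\frac{\sqrt u\,Y}8.\]
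Thus $u\leq576\,\mu^2t^{-2}$. But $\psi=\bar\psi$ implies $u\geq\frac18A\mu^2\rho^{-4}\geq\frac A{72m^2}\,\mu^2t^{-2}$. For $A$ large, this is a contradiction. The claim follows, and it implies the proposition.
\end{proof}

\begin{lemma}\label{lem.blowup}
Let $t_j\to-\infty$ be record times, and let $k_j:=k(t_j)$. Rescale the flow so that $t_j$ becomes $-1$, and measure $z$ from the orbit which is the equator at that time. Then
\[f_j:=\frac{H(z,t)-H(0,-1)-m(|t|-1)}{k_j}\;\longrightarrow\;|t|-1-\frac{z^2}2\]
in $C^\infty_{\mathrm{loc}}(\R\times(-\infty,-1])$.
\end{lemma}

\begin{proof}
We work on a given compact set and take $j$ large. Proposition \ref{prop.gradient} holds with $\mu=k_jt^2$, and $\rho^2\to2m|t|$. Going back in time from $t=-1$, as long as $q(0,t)\leq\mu$ we have $F_z(0,t)^2=O(k_j^2)$. By \eqref{eq.rho}, this gives $q(0,t)\leq\frac12k_j(t^2-1)+O(k_j^2)<\mu$. Hence $q(0,t)\leq\mu$ throughout.

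Proposition \ref{prop.gradient} can be written as $F\,|\partial_z(1+q/\mu)^{\beta/2}|\leq C$. Integrating in $z$, we obtain $q\leq C\mu\,(1+|z|)^{32}$ as long as $F\geq1$. Since $k_j\to0$, the condition $F\geq1$ persists on our compact set. Therefore
\[|f_j|\leq C\,t^2(1+|z|)^{32},\]
with $C$ independent of the compact set. Moreover, $\partial_zf_j$ is locally bounded, and $\sigma=O(k_j)$.

By \eqref{eq.H}, $\partial_tf_j=\partial_z^2f_j+B\,\partial_zf_j$. The coefficient $B$ is $O(k_j)$, and it is as regular as $\partial_zf_j$. Interior $L^p$ and Schauder estimates give local bounds for all derivatives. A subsequence converges to an ancient solution $f$ of the heat equation with polynomial growth, so $f$ is a polynomial.

Since $H_{zz}\leq F_z^2=O(k_j^2)$, we have $f_{zz}\leq0$. The parabolically homogeneous part of top degree of $f_{zz}$ is a multiple of a heat polynomial. Heat polynomials of positive degree change sign for $t<0$, so $f_{zz}$ is constant. Finally, $f=f_z=0$ and $f_{zz}=-1$ at $(0,-1)$. This determines $f$.
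\end{proof}

\begin{lemma}\label{lem.record}
Every sufficiently negative time is a record time, and $t\,k'(t)/k(t)\to0$ as $t\to-\infty$.
\end{lemma}

\begin{proof}
In Lemma \ref{lem.blowup}, the limit has a nondegenerate maximum at $z=0$. Hence the position of the equator tends to $0$, and $k/k_j\to1$, both in $C^1_{\mathrm{loc}}$. Thus $tk'/k\to0$ along record times. In particular, there is a time $T$ such that $k(t)/|t|$ has positive derivative at every record time $t<T$. We may assume that $\rho^2\leq3m|t|$ for $t\leq T$. Every record time $t<T$ is then followed by an interval of record times. The set of record times is closed and unbounded below, so it contains $(-\infty,T]$.
\end{proof}

We \emph{normalize the solution at $t_0$} as follows. We rescale and translate time so that $t_0$ becomes $-1$ and $\rho(-1)^2=2m$, and we measure $z$ from the orbit which is the equator at this time. For the normalized solution, we put $\xi:=z/\sqrt{|t|}$.

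\begin{proposition}\label{prop.normalized}
As $t_0\to-\infty$, the following statements hold for the normalized solution, uniformly for $t\leq-1$. Here $\mu(t):=k(t)\,|t|$.
\begin{itemize}
\item[(i)] $k=o(1)$, $tk'=o(k)$, and $\rho^2\geq2m|t|$.
\item[(ii)] $F^4F_z^2\leq C(n)\,\mu^\beta(q+\mu)^{2-\beta}$.
\item[(iii)] For $\xi$ in a bounded interval, and with any number of $\xi$-derivatives,
\[q=\mu\Big(\frac{\xi^2}2+o(1)\Big),\qquad H=m|t|+\mu\Big(1-\frac1{|t|}-\frac{\xi^2}2+o(1)\Big).\]
\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{lem.k}, the original time variable equals $(1+o(1))\,|t_0|\,t$, uniformly for $t\leq-1$. By \eqref{eq.rho}, $\frac12\rho^2=m|t|+\int_t^{-1}k$. Statement (i) now follows from Lemmas \ref{lem.k} and \ref{lem.record}. For (ii), apply Proposition \ref{prop.gradient} with the time in question as the record time.

Integrating $((s+1)k(s))'=(1+o(1))\,k(s)$ gives
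\begin{equation}\label{eq.intk}
\int_t^{-1}k=(1+o(1))\,k(t)\,(|t|-1).
\end{equation}
Let $\xi_e(t)$ be the position of the equator. Lemma \ref{lem.blowup} shows that $q=\mu\,(\frac12(\xi-\xi_e)^2+o(1))$, with derivatives, when $\xi-\xi_e$ is bounded. Going back in time from $t=-1$, as long as $|\xi_e|\leq1$ we therefore have $FF_{zz}=-k+o(k)$ and $F_z^2=o(k)$ at $z=0$. By \eqref{eq.rho} and \eqref{eq.intk}, this implies $q(0,t)=o(\mu)$, and hence $\xi_e=o(1)$. So $\xi_e=o(1)$ for all $t\leq-1$. This proves the formula for $q$. The formula for $H=\frac12\rho^2-q$ follows from \eqref{eq.intk}.
\end{proof}

\section{Overview of the proof of Theorem \ref{thm.uniqueness}}\label{sec.overview}

Consider two rotationally symmetric ancient $\kappa$-solutions on $S^n$ which are not round, and distinguish them by subscripts $1$ and $2$. The functions $k_1$ and $k_2$ are positive and continuous, and they tend to $0$ as $t\to-\infty$. We can therefore find sequences $t_{1,j},t_{2,j}\to-\infty$ with $k_1(t_{1,j})=k_2(t_{2,j})$. We normalize the two solutions at these times and suppress the index $j$. From now on, $o(1)$ refers to the limit $j\to\infty$, and is uniform in $t\leq-1$.

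Let $\mu:=k_1|t|$ and $\Phi:=H_1-H_2$. By construction,
\begin{equation}\label{eq.jet}
\Phi(0,-1)=\Phi_z(0,-1)=\Phi_{zz}(0,-1)=0.
\end{equation}
By Proposition \ref{prop.normalized}(iii), we have for bounded $\xi$, with derivatives,
\begin{equation}\label{eq.expansion}
\frac\Phi\mu=\Big(1-\frac{k_2}{k_1}\Big)\Big(1-\frac1{|t|}-\frac{\xi^2}2\Big)+o\Big(1+\frac{k_2}{k_1}\Big).
\end{equation}
We measure the difference near the equator by
\[I(t):=\frac1{\mu(t)}\,\sup_{|\xi|\leq L}\big(|\Phi|+\sqrt{|t|}\,|\Phi_z|\big),\]
where $L$ is the constant in the following proposition.

\begin{proposition}\label{prop.outer}
There are constants $L\geq3$ and $C$, depending only on $n$, with the following property. Let $L'$ be given, and let $j$ be sufficiently large, depending on $L'$. Suppose that $s<-1$ and
\begin{equation}\label{eq.hypothesis}
I(t)\leq\tfrac1{20}\,(t/s)^{\frac14}\qquad\text{for all }t\in[s,-1].
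\end{equation}
Then
\[|\Phi|\leq C\,\mu(t)\,(t/s)^{\frac14}\,(1+|\xi|)^5\qquad\text{for }t\in[s,-1]\text{ and }|\xi|\leq L'.\]
Moreover, if $j$ is large and $I(t)=0$ for all $t\leq-1$, then $F_1\equiv F_2$ for $t\leq-1$.
\end{proposition}

We prove this in Section \ref{sec.outer}. The second estimate, proved in Section \ref{sec.inner}, says that $\Phi$ almost solves the heat equation.

\begin{proposition}\label{prop.inner}
Let $\Psi_j(z,t):=c_j\,\Phi(\sqrt{\tau_j}\,z,\tau_jt)$, where $c_j>0$ and $\tau_j\geq1$. Let $Q_j=[-A,A]\times[-A,b_j]$, where $-1\leq b_j\leq-\max\{A^{-1},\tau_j^{-1}\}$ and $A>2$ is fixed. Suppose that $\Psi_j$ and $\partial_z\Psi_j(0,t)$ are uniformly bounded on $Q_j$. Then, on $[1-A,A-1]\times[1-A,b_j]$, the functions $\Psi_j$ are bounded in the parabolic H\"older space $C^{2,1/2}$, and $(\partial_t-\partial_z^2)\Psi_j\to0$ uniformly.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm.uniqueness}]
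We claim that $I\equiv0$ for $j$ large. Suppose that this fails along a subsequence. By \eqref{eq.expansion}, $I(-1)=o(1)$, so \eqref{eq.hypothesis} holds when $s$ is close to $-1$. It fails when $s$ is very negative, because $I\not\equiv0$. Let $s$ be the smallest number for which it holds. By continuity, there is a time $t_*\in[s,-1]$ at which equality holds. Thus
\begin{equation}\label{eq.extremal}
I(t_*)=\tfrac1{20}(t_*/s)^{\frac14},\qquad I(t)\leq I(t_*)\,(t/t_*)^{\frac14}\quad\text{for }t\in[s,-1].
\end{equation}

We first show that $s/t_*\to\infty$. Otherwise, $I(t_*)$ is bounded away from $0$ along a subsequence. By \eqref{eq.expansion}, the ratio $k_2/k_1$ at time $t_*$ is then bounded, and bounded away from $1$. The function $\log(k_2/k_1)$ vanishes at $t=-1$, and its derivative is $o(1/|t|)$. It follows that $t_*\to-\infty$, and that $k_2/k_1$ changes by $o(1)$ between $t_*$ and $t_*/2$. Now \eqref{eq.expansion} gives $I(t_*/2)=I(t_*)+o(1)$, which contradicts \eqref{eq.extremal}.

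We next define
\[\Psi_j(z,t):=\frac{\Phi(\sqrt{|t_*|}\,z,|t_*|\,t)}{\mu(t_*)\,I(t_*)}\qquad\text{for }\frac s{|t_*|}\leq t\leq-\frac1{|t_*|}.\]
The left endpoint tends to $-\infty$. We may assume that the right endpoint converges to some $b\in[-1,0]$. By Proposition \ref{prop.normalized}(i), $\mu(|t_*|t)/\mu(t_*)\to|t|$ locally uniformly. Hence Proposition \ref{prop.outer} and \eqref{eq.extremal} imply that, on any compact subset of $\R\times(-\infty,0)$ and for $j$ large,
\begin{equation}\label{eq.bound}
|\Psi_j(z,t)|\leq C\,|t|^{\frac54}\Big(1+\frac{|z|}{\sqrt{|t|}}\Big)^5,\qquad|\partial_z\Psi_j(0,t)|\leq C\,|t|^{\frac34}.
\end{equation}
The constant $C$ does not depend on the compact set. By Proposition \ref{prop.inner}, a subsequence converges, with two spatial derivatives, to a solution $\Psi$ of the heat equation on $\R\times(-\infty,b)$. If $b<0$, the convergence holds up to the final time. Moreover, $\sup_{|z|\leq L}(|\Psi|+|\Psi_z|)=1$ at $t=-1$, so $\Psi\neq0$.

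By \eqref{eq.bound}, $\Psi$ is a polynomial. It is $O(|t|^{5/4})$ on $\{|z|\leq\sqrt{|t|}\}$ as $t\to-\infty$, so
\[\Psi=a_0+a_1z+a_2(z^2+2t).\]
If $b<0$, then \eqref{eq.jet} gives $\Psi=\Psi_z=\Psi_{zz}=0$ at $(0,b)$, so $\Psi=0$. If $b=0$, then the bound $O(|t|^{5/4})$ also holds as $t\to0$, and again $\Psi=0$. This contradiction proves the claim.

Fix a large $j$. By Proposition \ref{prop.outer}, $F_1\equiv F_2$ for $t\leq-1$. By \eqref{eq.F}, the $z$-coordinate of a point then obeys the same ODE on both solutions. Hence the isometry which matches the coordinates at time $-1$ is an isometry for all $t\leq-1$. It is an isometry at later times by uniqueness for the Ricci flow.
\end{proof}

\section{The $L^1$ estimate and proof of Proposition \ref{prop.outer}}\label{sec.outer}

We treat the side $z>0$; the other side is identical. We only consider times at which $I(t)\leq\frac1{20}$. At such times, \eqref{eq.expansion} gives $|k_2/k_1-1|\leq\frac1{10}$. Both equators lie in the region $\{|\xi|\leq1\}$, so $\frac12|\rho_1^2-\rho_2^2|\leq\frac\mu{10}$. We describe the radius $r$ by the variable
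\[y:=\frac{\rho_1^2-r^2}{2\mu}.\]
Let $\xi\geq1$ range over a bounded interval, and let $j$ be large. Proposition \ref{prop.normalized}(iii) shows that, on both solutions (that is, for $r=F_i$ and $i=1,2$),
\begin{equation}\label{eq.inner}
\frac{\xi^2}3\leq y\leq\frac{2\xi^2}3,\qquad\frac\xi2\leq-\frac{\sqrt{|t|}}\mu\,H_{i,z}\leq2\xi,\qquad|H_{i,zz}|\leq\frac{2\mu}{|t|}.
\end{equation}
Put $\Lambda:=L^2/3$. On both solutions, the region $\{1\leq y\leq\Lambda\}$ is contained in $\{1\leq\xi\leq L\}$.

For $y\geq1$, let $z_i(r,t)>0$ be the inverse function of $F_i$, and let $w_i:=1/v_i=-\partial_rz_i$. Fix a smooth function $X\geq0$ with $X(y)=0$ for $y\leq1$ and $X(y)=y^{-2}$ for $y\geq2$. We measure the difference in the outer region by
\[J(t):=\frac1{\sqrt{|t|}}\int|w_1-w_2|\,X(y)\,dr.\]
The integral extends all the way to the pole $r=0$.

\begin{lemma}\label{lem.trivial}
We have $J\leq C$.
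\end{lemma}

\begin{proof}
Since $w_i\,dr=|dz_i|$, it suffices to bound $\int X(y)\,d\xi$ on each solution. By \eqref{eq.inner}, $F_i$ drops by at least $c\mu/\rho_1$ between $\xi=1$ and $\xi=2$. By concavity, $y\geq\rho_1(\rho_1-F_i)/(2\mu)\geq c\,\xi$ for all $\xi\geq2$. The assertion follows.
\end{proof}

\begin{lemma}\label{lem.overlap}
In the region $\{1\leq y\leq\Lambda\}$, we have $|z_1-z_2|\leq C(L)\sqrt{|t|}\,I$. Moreover,
\[\int_{\{1\leq y\leq\Lambda\}}|w_1-w_2|\,dr\leq C(L)\sqrt{|t|}\,I.\]
\end{lemma}

\begin{proof}
We have $H_2(z_2)-H_2(z_1)=\Phi(z_1)$, so the first estimate follows from \eqref{eq.inner}. It implies
\[|H_{1,z}(z_1)-H_{2,z}(z_2)|\leq|\Phi_z(z_1)|+\frac{2\mu}{|t|}\,|z_1-z_2|\leq\frac{C(L)\,\mu}{\sqrt{|t|}}\,I.\]
Since $w_i=r/|H_{i,z}(z_i)|$, we obtain $|w_1-w_2|\leq C(L)\,I\,w_1$. Finally, the integral of $w_1$ over this region is at most $L\sqrt{|t|}$.
\end{proof}

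\begin{lemma}\label{lem.contraction}
If $L=L(n)$ is sufficiently large, then $|t|\,J'\leq-J+CI$ for almost every $t$.
\end{lemma}

\begin{proof}
For $w=1/v$, equation \eqref{eq.v} takes the divergence form
\[w_t=-v_{rr}+\Big(\frac{mw+v}r\Big)_r+\frac{(m+1)\,v}{r^2}.\]
Let $W:=|w_1-w_2|$. Since $v_2-v_1=v_1v_2(w_1-w_2)$, Kato's inequality gives
\[W_t\leq(v_1v_2W)_{rr}+\Big(\frac{(m-v_1v_2)\,W}r\Big)_r-\frac{(m+1)\,v_1v_2W}{r^2}\]
in the sense of distributions. We multiply by $\chi:=X(y)$ and integrate by parts. There are no boundary terms, since $\chi$ vanishes near both equators, while $W=O(r^2)$ and $W_r=O(r)$ at the pole. We obtain $\frac d{dt}\int W\chi\,dr\leq\int W\,\mathcal A\,dr$, where
\[\mathcal A:=\chi_t-\frac mr\,\chi_r+v_1v_2\Big(\chi_{rr}+\frac{\chi_r}r-\frac{(m+1)\,\chi}{r^2}\Big).\]
By \eqref{eq.rho} and Proposition \ref{prop.normalized}(i),
\[\mathcal A=\frac{(1+o(1))\,y-1}{|t|}\,X'+v_1v_2\Big(\frac{r^2}{\mu^2}\,X''-\frac2\mu\,X'-\frac{m+1}{r^2}\,X\Big).\]
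Proposition \ref{prop.normalized}(ii) gives
\begin{equation}\label{eq.v1v2}
r^4\,v_1v_2\leq C(n)\,\mu^2\,y^{2-\beta}\qquad\text{for }y\geq1.
\end{equation}

Suppose first that $y\geq2$, and put $\theta:=r^2/(\mu y)$. Then
\[\frac{\mathcal A}\chi=-\frac{2+o(1)-2/y}{|t|}+\frac{v_1v_2}{r^2}\,\big(6\theta^2+4\theta-(m+1)\big).\]
If $\theta\leq\frac13$, the last term is negative. If $\theta>\frac13$, then $2m|t|\leq\rho_1^2=r^2+2\mu y\leq7r^2$. In that case, by \eqref{eq.v1v2}, the last term is at most
\[\frac{18\,\theta^2\,v_1v_2}{r^2}\leq\frac{C(n)\,y^{-\beta}}{r^2}\leq\frac{C(n)\,y^{-\beta}}{|t|}.\]
We now fix $L=L(n)$ so large that $|t|\,\mathcal A\leq-\frac32\chi$ for $y\geq\Lambda$.

In the region $\{1\leq y\leq\Lambda\}$, the ratio $r^2/|t|$ is close to $2m$, so \eqref{eq.v1v2} gives $|t|\,\mathcal A\leq C$. Differentiating the factor $|t|^{-1/2}$ in the definition of $J$ contributes $\frac12J$ to $|t|J'$. Altogether,
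\[|t|\,J'\leq-J+\frac C{\sqrt{|t|}}\int_{\{1\leq y\leq\Lambda\}}W\,dr.\]
The assertion follows from Lemma \ref{lem.overlap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.outer}]
By Lemma \ref{lem.contraction}, $(J/|t|)'\leq CI/t^2$. Using Lemma \ref{lem.trivial} at time $s$ together with \eqref{eq.hypothesis}, we obtain
\begin{equation}\label{eq.J}
J(t)\leq\frac ts\,J(s)+C|t|\int_s^t\frac{I(t')}{t'^2}\,dt'\leq C\,(t/s)^{\frac14}\qquad\text{for }t\in[s,-1].
\end{equation}
For $|\xi|\leq L$, the desired bound on $\Phi$ follows from \eqref{eq.hypothesis}. Suppose that $L\leq\xi\leq L'$, and let $r=F_1(z,t)$, so that $z=z_1(r,t)$. By \eqref{eq.inner}, $\Lambda\leq y\leq\xi^2$ and $1\leq z_2/\sqrt{|t|}\leq2\xi$. We integrate $\partial_r(z_1-z_2)=w_2-w_1$, starting from $y=\Lambda$. By Lemma \ref{lem.overlap},
\begin{equation}\label{eq.z}
|z_1-z_2|\leq C\sqrt{|t|}\,(I+y^2J).
\end{equation}
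Using \eqref{eq.inner} once more, we conclude that
\[|\Phi(z,t)|=|H_2(z_2)-H_2(z_1)|\leq C\mu\,\xi^5\,(I+J).\]
The first assertion follows from \eqref{eq.hypothesis} and \eqref{eq.J}.

If $I\equiv0$, then $F_1=F_2$ for $|\xi|\leq L$. Letting $s\to-\infty$ in \eqref{eq.J} gives $J\equiv0$. Since \eqref{eq.z} is valid for all $y\geq\Lambda$, we have $z_1=z_2$ all the way to the pole. Hence $F_1\equiv F_2$.
\end{proof}

\section{The cylindrical region and proof of Proposition \ref{prop.inner}}\label{sec.inner}

We rescale both solutions by the factor $\tau_j^{-1}$; this preserves equation \eqref{eq.H}. By Proposition \ref{prop.normalized}(iii) and \eqref{eq.H}, the functions $H_i-m|t|$ tend to $0$ on $Q_j$ with all derivatives. The same is therefore true of $H_{i,z}$, $\sigma_i$, and $B_i$. Subtracting the two equations, we obtain
\[\Phi_t=\Phi_{zz}+B_1\Phi_z+(B_1-B_2)\,H_{2,z}.\]
We have $\sigma_1-\sigma_2=(\omega\Phi)_z$, where the function $\omega:=\frac12\int_0^1(H_2+\lambda\Phi)^{-1}\,d\lambda$ is bounded with all derivatives. Hence
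\[B_1-B_2=-2(\omega\Phi)_z+(m+1)\Big((\omega\Phi)_z(0,t)-\int_0^z(\sigma_1+\sigma_2)\,(\omega\Phi)_z\,dz'\Big).\]
After an integration by parts in the last term, we arrive at
\[\partial_t\Psi_j=\partial_z^2\Psi_j+(B_1-2\omega H_{2,z})\,\partial_z\Psi_j+H_{2,z}\,\mathcal E_j.\]
Here $\mathcal E_j$ is a linear combination of
\[\Psi_j(z,t),\qquad\Psi_j(0,t),\qquad\partial_z\Psi_j(0,t),\qquad\int_0^z(\sigma_1+\sigma_2)_z\,\omega\,\Psi_j\,dz',\]
with coefficients which are bounded with all derivatives. By hypothesis, $\mathcal E_j$ is uniformly bounded. Interior $L^p$ estimates now bound $\Psi_j$ and $\partial_z\Psi_j$ in the parabolic H\"older space $C^{1/2}$, on a slightly smaller rectangle with the same final time. Hence $\mathcal E_j$ is bounded in $C^{1/2}$ there, and Schauder estimates give the bound in $C^{2,1/2}$. Since $B_1$ and $H_{2,z}$ tend to $0$, it follows that $(\partial_t-\partial_z^2)\Psi_j\to0$. This proves Proposition \ref{prop.inner}. \qed

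\appendix

\section{The modes on the cylinder}\label{sec.modes}

We prove Lemma \ref{lem.modes}; compare \cite[Section 3]{BN}. A one-form or a symmetric two-tensor on the cylinder splits into components. Each component is a tensor of rank $\nu\in\{0,1,2\}$ on $S^{n-1}$, multiplied by the appropriate number of factors $dz$. It satisfies
\[\partial_th=\partial_z^2h+\frac1{2m|t|}\,\Delta_{L,S^{n-1}}h,\]
where $\Delta_{L,S^{n-1}}$ is the Lichnerowicz Laplacian of the unit sphere. On functions and one-forms, this is the Hodge Laplacian. Let $E$ run through an orthonormal basis of eigentensors, with $\Delta_{L,S^{n-1}}E=-\omega E$. Let $P_d(z,t)$ be the heat polynomial of parabolic degree $d\geq0$; for fixed $t<0$, it is a rescaled Hermite polynomial. The modes and their rates are
\[\phi=|t|^{\frac\omega{2m}}\,P_d(z,t)\,E,\qquad\lambda=\frac\omega{2m}+\frac{d-\nu}2.\]
Thus $|\phi|$ equals $|t|^\lambda$ times a function of $z/\sqrt{|t|}$ and the point on the sphere. Statement (i) is clear.

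The function $|t|^{-d-\frac12}P_d\,e^{-z^2/4|t|}$ is a multiple of the $d$-th derivative of the backward heat kernel. It follows that $|t|^{-2\lambda-\frac n2}e^{-z^2/4|t|}\phi$ solves the adjoint equation. Since $a/p<1$, H\"older's inequality bounds the integral of $|h|$ against $e^{A|z|-z^2/4|t|}$ in terms of $\|h\|_t$, for every $A$. A cutoff argument, in which all derivatives fall on the adjoint solution, then shows that $c_i(h)$ is constant. The bound for $c_i(h)$ follows from H\"older's inequality and scaling. Suppose that all $c_i(h)$ vanish. For each $E$, the function $z\mapsto e^{-z^2/4|t|}\int_{S^{n-1}}\langle h,E\rangle$ then has vanishing moments and an entire Fourier transform. It is therefore zero, so $h=0$. This proves (ii).

For (iii), we recall the bottom of the spectrum on $S^{n-1}$.
\begin{itemize}
\item On functions, $\omega=0$ has multiplicity $1$ and $\omega=n-1$ has multiplicity $n$. All other eigenvalues are at least $2n$.
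\item On one-forms, $\omega=n-1$ has multiplicity $n$ and $\omega=2m$ has multiplicity $\binom n2$. All other eigenvalues are greater than $2m$.
\item On multiples of the metric, the spectrum is the same as on functions. On trace-free symmetric two-tensors, $\Delta_L=\Delta-2(n-1)$, so $\omega\geq2(n-1)$.
\end{itemize}
Since $n\geq4$, we have $\frac12<\frac{n-1}{2m}<1$. The modes in (iii) are therefore the following.
\[
\begin{array}{l|c|c|c|c}
&\nu&\omega&d&\text{number}\\\hline
\text{one-forms with }\lambda\leq\frac12&0&0&0,1&2\\
&1&n-1&0&n\\
&1&2m&0&\binom n2\\\hline
\text{two-tensors with }\lambda\leq0&0&0&0&1\\
&2&0&0,1,2&3\\
&2&n-1&0&n
\end{array}
\]
The totals are $\binom n2+n+2$ and $n+4$. \qed

\begin{thebibliography}{99}

\bibitem{ABDS} S.~Angenent, S.~Brendle, P.~Daskalopoulos, and N.~Sesum, \emph{Unique asymptotics of compact ancient solutions to three-dimensional Ricci flow}, Comm. Pure Appl. Math. 75 (2022).

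\bibitem{ADS} S.~Angenent, P.~Daskalopoulos, and N.~Sesum, \emph{Uniqueness of two-convex closed ancient solutions to the mean curvature flow}, Ann. of Math. 192 (2020).

\bibitem{BK} R.~Bamler and B.~Kleiner, \emph{On the rotational symmetry of 3-dimensional $\kappa$-solutions}, J. Reine Angew. Math. 779 (2021).

\bibitem{BL1} R.~Bamler and Y.~Lai, \emph{Classification of ancient cylindrical mean curvature flows and the Mean Convex Neighborhood Conjecture}, arXiv:2512.24524.

\bibitem{BL2} R.~Bamler and Y.~Lai, \emph{Cylindrical Ricci flows and the PDE--ODI principle}, arXiv:2611.29246.

\bibitem{BW} C.~B\"ohm and B.~Wilking, \emph{Manifolds with positive curvature operators are space forms}, Ann. of Math. 167 (2008).

\bibitem{Bredon} G.~Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{B09} S.~Brendle, \emph{A generalization of Hamilton's differential Harnack inequality for the Ricci flow}, J. Differential Geom. 82 (2009).

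\bibitem{B13} S.~Brendle, \emph{Rotational symmetry of self-similar solutions to the Ricci flow}, Invent. Math. 194 (2013).

\bibitem{B18} S.~Brendle, \emph{Ricci flow with surgery in higher dimensions}, Ann. of Math. 187 (2018).

\bibitem{B19} S.~Brendle, \emph{Ricci flow with surgery on manifolds with positive isotropic curvature}, Ann. of Math. 190 (2019).

\bibitem{B20} S.~Brendle, \emph{Ancient solutions to the Ricci flow in dimension $3$}, Acta Math. 225 (2020).

\bibitem{BDNS} S.~Brendle, P.~Daskalopoulos, K.~Naff, and N.~Sesum, \emph{Uniqueness of compact ancient solutions to the higher-dimensional Ricci flow}, J. Reine Angew. Math. 795 (2023); arXiv:2102.07180.

\bibitem{BDS} S.~Brendle, P.~Daskalopoulos, and N.~Sesum, \emph{Uniqueness of compact ancient solutions to three-dimensional Ricci flow}, Invent. Math. 226 (2021).

\bibitem{BN} S.~Brendle and K.~Naff, \emph{Rotational symmetry of ancient solutions to the Ricci flow in higher dimensions}, Geom. Topol. 27 (2023); arXiv:2005.05830.

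\bibitem{BT} S.~Brendle and R.~Tsiamis, \emph{Ricci flow on manifolds with positive isotropic curvature in all dimensions}, arXiv:2610.02325.

\bibitem{CZ} B.-L.~Chen and X.-P.~Zhu, \emph{Ricci flow with surgery on four-manifolds with positive isotropic curvature}, J. Differential Geom. 74 (2006).

\bibitem{CM} T.~Colding and W.~Minicozzi, \emph{Complexity of parabolic systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 132 (2020).

\bibitem{DHS} P.~Daskalopoulos, R.~Hamilton, and N.~Sesum, \emph{Classification of ancient compact solutions to the Ricci flow on surfaces}, J. Differential Geom. 91 (2012).

\bibitem{Ham} R.~Hamilton, \emph{Four-manifolds with positive isotropic curvature}, Comm. Anal. Geom. 5 (1997).

\bibitem{Heb} A.~G.~Hebbar, \emph{$\kappa$-solutions with the round cylinder as an asymptotic shrinker}, arXiv:2605.14905.

\bibitem{Hui} G.~Huisken, \emph{Ricci deformation of the metric on a Riemannian manifold}, J. Differential Geom. 21 (1985).

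\bibitem{KL} B.~Kleiner and J.~Lott, \emph{Notes on Perelman's papers}, Geom. Topol. 12 (2008).

\bibitem{LZ} X.~Li and Y.~Zhang, \emph{Ancient solutions to the Ricci flow in higher dimensions}, arXiv:1812.04156.

\bibitem{LinZ} F.~Lin and Q.~S.~Zhang, \emph{On ancient solutions of the heat equation}, Comm. Pure Appl. Math. 72 (2019).

\bibitem{MT} J.~Morgan and G.~Tian, \emph{Ricci flow and the Poincar\'e conjecture}, Clay Mathematics Monographs 3, 2007.

\bibitem{P1} G.~Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.

\bibitem{P2} G.~Perelman, \emph{Ricci flow with surgery on three-manifolds}, arXiv:math/0303109.

\bibitem{Simon} L.~Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997).

\bibitem{Vaz} J.~L.~V\'azquez, \emph{The porous medium equation: mathematical theory}, Oxford University Press, 2007.

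\bibitem{Ye} R.~Ye, \emph{On the $l$-function and the reduced volume of Perelman I, II}, Trans. Amer. Math. Soc. 360 (2008).

\end{thebibliography}

\end{document}
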